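\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\wG}{\widehat{\mathcal G}}
\newcommand{\wX}{\widehat X}
\newcommand{\Xr}{X_{\rm reg}}
\newcommand{\Xs}{X_{\rm sing}}
\newcommand{\om}{\omega}
\newcommand{\dbar}{\overline\partial}
\newcommand{\ii}{\tfrac{\sqrt{-1}}{2\pi}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
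\DeclareMathOperator{\ch}{ch}

\title[Bogomolov--Gieseker inequality via tensor powers]{Bogomolov--Gieseker inequality for log terminal K\"ahler threefolds via tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the orbifold Bogomolov--Gieseker inequality of Guenancia and P\u aun on log terminal K\"ahler threefolds, equality case included. It applies the classical theory on smooth resolutions to large reflexive tensor powers, and needs neither orbifold modifications nor uniform Green function estimates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Bogomolov--Gieseker inequality}
Consider a stable vector bundle $\cF$ of rank $r$ on a compact K\"ahler manifold $(X,\om_X)$ of dimension $n$, and its discriminant
\[\Delta(\cF):=2r\,c_2(\cF)-(r-1)\,c_1(\cF)^2.\]
The bundle carries a Hermite--Einstein (HE) metric \cite{Don85,UY}, and $\Delta(\cF)\cdot[\om_X]^{n-2}$ is a positive multiple of the squared $L^2$ norm of its trace-free curvature. This number is therefore non-negative, and its vanishing forces $\cF$ to be projectively flat.

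A compact threefold with log terminal singularities is an orbifold outside a finite set. A reflexive sheaf on it is called a $\Q$-sheaf if it is an orbifold bundle outside a finite set. Such a sheaf has an orbifold Chern number $\Delta(\cF)\cdot[\om_X]$, see \cite{GK20} and \S\ref{setup}. The purpose of this article is to give a simple proof of the following theorem, which was conjectured by Campana, H\"oring and Peternell in connection with abundance for K\"ahler threefolds.

\begin{bigthm}[Guenancia--P\u aun \cite{GP24}]\label{thmA}
Suppose that $\cF$ is an $[\om_X]$-stable reflexive $\Q$-sheaf on a compact K\"ahler threefold $(X,\om_X)$ with log terminal singularities. Then
\[\Delta(\cF)\cdot[\om_X]\ge 0.\]
If equality holds, then $\cF$ is locally free and projectively flat on $\Xr$.
\end{bigthm}

\noindent$\bullet$ {\bf Comparison with earlier work.}

$\circ$ The proof in \cite{GP24} starts from the singular HE metric of \cite{C++}, taken with respect to a K\"ahler metric interpolating between $\om_X$ and an orbifold metric, and shows that it computes the orbifold Chern number. This takes the Green function estimates of \cite{GPSS}, a Monge--Amp\`ere approximation, and a delicate integration by parts along $\Xs$. The method is extended to all dimensions in \cite{GP26}.

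$\circ$ A second proof, also valid in all dimensions, constructs an orbifold modification of $X$ which is an isomorphism in codimension two \cite{Ou24,KO}. The inequality then follows from the orbifold Donaldson--Uhlenbeck--Yau theorem \cite{Faulk,Ou25}. For the equality case, Fu and Ou \cite{FO} add orbifold versions of the uniform estimates of Guo--Phong--Song--Sturm.

$\circ$ Chen \cite{Chen} bounds the energy of the singular HE metric by discriminants computed on resolutions. In general these differ from the orbifold discriminant. Our main observation is that a bound of this kind improves itself under tensor powers.

$\circ$ Recovering orbifold-type Chern numbers from large reflexive symmetric powers is an idea of Wahl \cite{Wahl} and Langer \cite{La00} for surfaces. Langer \cite{La26} has recently bounded the local Riemann--Roch corrections linearly in the rank, and proved Bogomolov's inequality on all normal projective varieties. Proposition~\ref{comparison} below is an elementary estimate in the same spirit, in a setting without hyperplane sections.

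\medskip
\noindent$\bullet$ {\bf About the proof of Theorem~\ref{thmA}.}
Set $\cG_k:=((\cF\otimes\cF^*)^{\otimes k})^{**}$, a sheaf of rank $r^{2k}$. On a suitable resolution, its pull-back modulo torsion is a vector bundle $\wG_k$. The orbifold second Chern character of $\cG_k$ is $-kr^{2k-2}\Delta(\cF)$. It differs from $\ch_2(\wG_k)$ by local terms, which are additive in the representations of finitely many finite groups and hence are $O(r^{2k})$. Applying Theorem~\ref{thmB} below to $\cG_k$, we find that the HE metric $h$ of $\cF$ satisfies
\begin{equation}\label{main}
0\le\int\Delta(\cF,h)\wedge\om_X\le\Delta(\cF)\cdot[\om_X]+\frac Ck .
\end{equation}
Both parts of Theorem~\ref{thmA} follow as $k\to\infty$. At no point is $h$ compared with an orbifold metric.

\subsection{Hermite--Einstein metrics on normal K\"ahler spaces}
The analytic ingredient does not involve quotient singularities. In the statement, $X_0$ is the complement of an analytic set of codimension at least two containing the singularities of $X$ and of $\cG$. A metric is \emph{moderate} if it has polynomial growth along that set (Definition~\ref{moderate}).

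\begin{bigthm}\label{thmB}
Let $\cG$ be a reflexive sheaf on a normal compact K\"ahler variety $(X,\om_X)$ of dimension $n\ge2$.
\begin{enumerate}
\item[(i)] If $\cG$ is stable, then $\cG|_{X_0}$ has a moderate HE metric.
\item[(ii)] Whether or not $\cG$ is stable, every moderate HE metric $h$ on $\cG|_{X_0}$ satisfies
\begin{equation}\label{energy}
\int_{X_0}\ch_2(\cG,h)\wedge\om_X^{n-2}\ \ge\ \ch_2(\wG)\cdot[\pi^*\om_X]^{n-2},
\end{equation}
where $\pi$ is a resolution as in Section~\ref{sec moderate} and $\wG=\pi^*\cG/\mathrm{torsion}$. The integral converges absolutely.
\end{enumerate}
\end{bigthm}

In substance this is known: see \cite{Chen}, and \cite{C++,Pan} for existence with growth estimates. We prove it in full, because the proof can be made short. We keep the approximation scheme of Bando--Siu \cite{BS} and the destabilizing projection of Uhlenbeck--Yau \cite{UY}. In place of uniform Sobolev or Green function estimates, we use one application of the maximum principle (Lemma~\ref{mean value}), with a barrier borrowed from Tsuji \cite{Tsuji}. The results from gauge theory that we quote all concern smooth manifolds, and are listed in \S\ref{classical}.

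\section{Moderate metrics on normal K\"ahler spaces}\label{sec moderate}

In this section and the next, $(X,\om_X)$ and $\cG$ are as in Theorem~\ref{thmB}, and $r>0$ is the rank of $\cG$. Smooth functions and forms on $X$ are those which extend smoothly under local embeddings. Let $Z\subset X$ be a closed analytic subset of codimension at least two such that $X_0:=X\setminus Z$ is smooth and $\cG|_{X_0}$ is locally free.

By a \emph{resolution} we mean a composition $\pi:\wX\to X$ of blow-ups with centers over $Z$, such that $\wX$ is smooth, $E:=\pi^{-1}(Z)=\bigcup E_i$ is a simple normal crossing divisor, and $\wG:=\pi^*\cG/\mathrm{torsion}$ is locally free. Resolutions exist by the theorems of Hironaka and Rossi \cite{Rossi}. They can be chosen to work for finitely many sheaves at once, and any two are dominated by a third. We identify $\wX\setminus E$ with $X_0$, and write $\om$ for both $\om_X$ and $\pi^*\om_X$. Since $\dim Z\le n-2$,
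\begin{equation}\label{degenerate}
\om^{n-1}|_{E_i}=0\quad\text{for every }i.
\end{equation}
Slopes and stability refer to $\deg\cG:=c_1(\wG)\cdot[\om]^{n-1}$. By \eqref{degenerate}, exceptional divisors do not contribute to degrees.

Put $dd^c=\ii\partial\dbar$, and let $s_i$ be the canonical section of $\cO(E_i)$. As $\pi$ is a composition of blow-ups, there are numbers $\varepsilon_i>0$ and smooth metrics with $|s_i|\le1$ such that, if
\[\phi:=-1+\sum\varepsilon_i\log|s_i|^2,\]
then the form $\eta:=\om+dd^c\phi$ on $X_0$ extends to a K\"ahler form on $\wX$.

We denote by $\Theta(h)$ the Chern curvature of a metric $h$ multiplied by $\ii$. Thus $\ch_2(\cG,h)=\frac12\Tr(\Theta(h)^2)$.

\begin{defi}\label{moderate}
A smooth hermitian metric $h$ on $\cG|_{X_0}$ is \emph{moderate} if $e^{A\phi}h_0\le h\le e^{-A\phi}h_0$ for some $A>0$ and some smooth metric $h_0$ on $\wG$. It is \emph{HE} if $\Theta(h)\wedge\om^{n-1}=\lambda\,\om^n\,\mathrm{Id}$ for some $\lambda\in\R$.
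\end{defi}

Being moderate does not depend on the resolution, and it persists when $Z$ is enlarged. It is also inherited by duals, by reflexive tensor products, and by saturated subsheaves which are subbundles on $X_0$. Indeed, on a common resolution there are natural maps of vector bundles
\[\widehat{\cG^*}\to(\wG)^*,\qquad \wG\otimes\widehat{\cG'}\to\widehat{(\cG\otimes\cG')^{**}},\qquad\widehat{\cS}\to\wG,\]
which are injective on the fibers over $X_0$. By the Nullstellensatz applied to its maximal minors, such a map distorts smooth norms by a factor at most $e^{-A\phi}$, for some $A$.

\begin{lem}\label{stokes}
Let $\nu$ be a smooth real $(n,n)$-form on $\wX$, and let $u$ be a smooth real function on $X_0$ with $|u|\le C|\phi|$. If $\nu+dd^cu\wedge\om^{n-1}\ge0$ on $X_0$, then
\[\int_{X_0}(\nu+dd^cu\wedge\om^{n-1})=\int_{\wX}\nu.\]
\end{lem}

\begin{proof}
Let $z_i$ be a local equation of $E_i$. The smooth form $\sqrt{-1}\,dz_i\wedge d\bar z_i\wedge\om^{n-1}$ is non-negative and vanishes along $E_i$ by \eqref{degenerate}, so it is $O(|z_i|^2)$. By Cauchy--Schwarz, $d\phi\wedge d^c\phi\wedge\om^{n-1}\le C\eta^n$. The form $dd^c\phi=\eta-\om$ is bounded as well.

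Let $\chi_m:=\xi(\phi+m)$, where $\xi$ is smooth, non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. These functions have compact support in $X_0$ and increase to $1$, and
\[\Big|\int\chi_m\,dd^cu\wedge\om^{n-1}\Big|=\Big|\int u\,dd^c\chi_m\wedge\om^{n-1}\Big|\le C\int_{\{\phi\le1-m\}}|\phi|\,\eta^n\longrightarrow0.\]
We conclude by monotone convergence.
\end{proof}

With this lemma, the usual Bochner arguments \cite{Koba} apply on $X_0$.

\begin{lem}\label{bochner}
Let $h$ be a moderate HE metric on $\cG$.
\begin{enumerate}
\item[(i)] The sheaf $\cG$ is an $h$-orthogonal direct sum of stable reflexive sheaves.
\item[(ii)] Any other moderate HE metric $h'$ on $\cG$ has the same Chern connection as $h$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\cS\subset\cG$ be saturated of rank $s>0$. Enlarge $Z$ so that $\cS$ is a subbundle on $X_0$, and choose $\pi$ so that it also resolves $\cS$. Let $\Pi$ be the orthogonal projection onto $\cS$, and $D'$ the $(1,0)$-part of the Chern connection. The Gauss--Codazzi formula reads
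\[s\lambda\,\om^n-c_1(\cS,h)\wedge\om^{n-1}=\ii\Tr(D'\Pi\wedge\dbar\Pi)\wedge\om^{n-1}\ge0.\]
Since $h|_\cS$ is moderate, $c_1(\cS,h)=\gamma-dd^cu$, where $\gamma$ is a smooth representative of $c_1(\widehat\cS)$ and $|u|\le C|\phi|$. Lemma~\ref{stokes} gives $\deg\cS\le s\lambda[\om]^n$, with equality exactly when $\dbar\Pi=0$.

Taking $\cS=\cG$ shows that $\lambda[\om]^n$ is the slope of $\cG$. If $\cG$ is not stable, there is therefore some $\cS$ with $0<s<r$ for which $\Pi$ is holomorphic. By reflexivity $\Pi$ extends to an idempotent endomorphism of $\cG$, which splits $\cG$ orthogonally. The metrics on the summands are moderate and HE, and we conclude by induction on the rank.

(ii) We have just seen that $h$ and $h'$ have the same constant $\lambda$. Hence the identity is a holomorphic section $\tau$ of the bundle $\mathrm{Hom}((\cG,h),(\cG,h'))$, whose mean curvature vanishes. It follows that
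\[2\pi\tr_\om dd^c\log(1+|\tau|^2)=\frac{|D'\tau|^2}{1+|\tau|^2}-\frac{|\langle D'\tau,\tau\rangle|^2}{(1+|\tau|^2)^2}\ge\frac{|D'\tau|^2}{(1+|\tau|^2)^2}.\]
Lemma~\ref{stokes} with $\nu=0$ shows that $D'\tau=0$.
\end{proof}

\section{Construction and properties of Hermite--Einstein metrics}\label{sec HE}

Fix a resolution and a smooth metric $h_0$ on $\wG$. In this section, adjoints and $D'$ refer to $h_0$. For $0\le t\le1$, put
\[\om_t:=\om+t\eta,\qquad\lambda_t:=\frac{c_1(\wG)\cdot[\om_t]^{n-1}}{r\,[\om_t]^n},\qquad R_t:=\Theta(h_0)\wedge\om_t^{n-1}-\lambda_t\,\om_t^n\,\mathrm{Id}.\]
The form $R_t$ is smooth on $\wX$ and continuous in $t\in[0,1]$. There is a constant $C_0>0$, independent of $t$, with
\begin{equation}\label{Rt}
\pm R_t\le C_0\,\eta\wedge\om_t^{n-1}\,\mathrm{Id}.
\end{equation}
For an endomorphism-valued $(1,0)$-form $B$ on $X_0$, set
\[\|B\|_t^2:=\int_{X_0}\ii\Tr(B\wedge B^*)\wedge\om_t^{n-1}.\]
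This quantity increases with $t$. Up to a constant factor, $\|\cdot\|_0$ is the $L^2$ norm on $(X_0,\om)$.

\subsection{Classical results}\label{classical}
We use the following facts.

\begin{enumerate}
\item[(F.1)] A stable vector bundle on a compact K\"ahler manifold has an HE metric \cite{UY}.

\item[(F.2)] Let $\Pi$ be a $W^{1,2}_{\rm loc}$ endomorphism of a hermitian holomorphic vector bundle on a K\"ahler manifold, such that $\Pi=\Pi^*=\Pi^2$ and $(1-\Pi)\dbar\Pi=0$. Then $\Pi$ is almost everywhere the orthogonal projection onto a saturated coherent subsheaf. This is a local statement, see \cite{UY,Pop}.

\item[(F.3)] Let $h_j$ be HE metrics, with bounded constants $\lambda$, on a fixed holomorphic vector bundle, with respect to K\"ahler metrics converging locally smoothly to a K\"ahler metric. If $h_j$ and $h_j^{-1}$ are locally uniformly bounded, then a subsequence converges locally smoothly. This is the interior $C^{1,\alpha}$ estimate of \cite[Proposition~1]{BS}, followed by Schauder estimates.

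\item[(F.4)] (Chern--Weil formula, \cite[Lemma~3.2]{Simpson}, \cite[\S V.8]{Koba}.) Let $\Pi$ be the orthogonal projection onto a saturated subsheaf $\cS\subset\wG$ of rank $s$. Then $\Pi\in W^{1,2}$, $D'\Pi=(1-\Pi)(D'\Pi)\Pi$, and for $t>0$
\[c_1(\cS)\cdot[\om_t]^{n-1}-s\lambda_t[\om_t]^n=\int\Tr(\Pi R_t)-\|D'\Pi\|_t^2.\]
By dominated convergence, the formula also holds for $t=0$.

\item[(F.5)] (\cite[\S IV.4]{Koba}.) Let $\om'$ be a K\"ahler form, and $P$ a self-adjoint endomorphism-valued $(1,1)$-form with $P\wedge\om'^{\,n-1}=0$. Then $-\Tr(P^2)\wedge\om'^{\,n-2}=c\,|P|^2\,\om'^{\,n}$, where $c>0$ depends only on $n$.
\end{enumerate}

\subsection{A mean value inequality}
The next lemma takes advantage of the degeneracy of $\om$ along $E$, which keeps maximum points away from $E$.

\begin{lem}\label{mean value}
Set $A:=C_0+1$. There is a constant $C$ such that, for all $0<t\le\frac1{2nA}$ and all $u\in C^\infty(\wX,\R)$ with $(dd^cu+C_0\eta)\wedge\om_t^{n-1}\ge0$,
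\[\max_{\wX}e^{u+A\phi}\le C\int_{\wX}e^{u+A\phi}\,\eta^n.\]
\end{lem}

\begin{proof}
Let $w:=u+A\phi$. Since $dd^c\phi=\eta-\om$ and $\om\le\om_t$, we have
\begin{equation}\label{barrier}
\tr_{\om_t}dd^cw\ge\tr_{\om_t}\eta-nA\quad\text{on }X_0.
\end{equation}
The function $w$ tends to $-\infty$ along $E$, so it attains its maximum at some $y\in X_0$. At $y$, \eqref{barrier} gives $\eta\le nA\,\om_t\le nA\,\om+\frac12\eta$. Hence $y$ lies in the compact set
\[K:=\{\eta\le2nA\,\om\}\subset\wX.\]
This set is independent of $t$ and $u$, and it is disjoint from $E$ by \eqref{degenerate}. On a fixed neighborhood of $K$, the operators $\tr_{\om_t}dd^c$ are uniformly elliptic. Moreover $\tr_{\om_t}dd^ce^w\ge-nA\,e^w$ by \eqref{barrier}. It remains to apply the local mean value inequality \cite[Theorem~9.20]{GT} to $e^w$, on a ball of fixed radius centered at $y$.
\end{proof}

\subsection{Destabilizing endomorphisms}
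Let $\cD_t$ be the set of self-adjoint endomorphisms $Q$ of $\cG|_{X_0}$, of class $W^{1,2}_{\rm loc}$ and with $0\le Q\le1$, for which there is a measurable $(1,0)$-form $B$ satisfying
\begin{equation}\label{Dt}
D'Q=(1-Q)^{1/2}\,B\,Q^{1/2},\qquad\|B\|_t^2\le\int\Tr(QR_t).
\end{equation}

\begin{lem}\label{compactness}
\begin{enumerate}
\item[(i)] Let $t_j\in[0,1]$ tend to $0$, and let $Q_j\in\cD_{t_j}$. Then a subsequence of $(Q_j)$ converges almost everywhere to an element of $\cD_0$.
\item[(ii)] If $\cG$ is stable, then $0$ and $1$ are the only idempotents in $\cD_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\|B_j\|_0\le\|B_j\|_{t_j}\le C$ and $\dbar Q_j=(D'Q_j)^*$, so $(Q_j)$ is bounded in $W^{1,2}_{\rm loc}$. Along a subsequence, $Q_j\to Q$ weakly in $W^{1,2}_{\rm loc}$ and almost everywhere, and $B_j\to B$ weakly in $L^2$. The square roots in \eqref{Dt} are bounded and converge almost everywhere, so the identity passes to the limit. So does the inequality, by weak lower semicontinuity of $\|\cdot\|_0$ and dominated convergence.

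(ii) If $Q^2=Q$, then $D'Q=(1-Q)BQ$. Hence $(1-Q)\dbar Q=0$ and
\begin{equation}\label{destab}
\|D'Q\|_0^2\le\int\Tr(QR_0).
\end{equation}
By (F.2), $Q$ is the projection onto a saturated subsheaf $\cS_0\subset\cG|_{X_0}$. Suppose that its rank $s$ satisfies $0<s<r$.

We first extend $\cS_0$ to $X$. On a small connected open set $U\subset X$, embed $\cG$ in $\cO_U^N$. After reordering the coordinates, $\cS_0$ is generically the graph $\{v''=Mv'\}$ of a matrix $M$ of meromorphic functions on $U\setminus Z$. Meromorphic functions on a normal space extend across analytic sets of codimension at least two (Levi's theorem, \cite[Chapter~9]{GR}). So, after shrinking $U$, the matrix $fM$ is holomorphic for some holomorphic $f\not\equiv0$. The kernel of the map $\cG|_U\to\cO_U^{N-s}$, $(v',v'')\mapsto fv''-fMv'$, is a saturated extension of $\cS_0$. Such extensions are unique, so they glue to a coherent subsheaf $\cS\subset\cG$.

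Now apply (F.4) with $t=0$ to the saturation of the image of $\pi^*\cS$ in $\wG$. Together with \eqref{destab}, it gives $\deg\cS\ge\frac sr\deg\cG$, which contradicts stability.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}
In the first three steps, we assume that $\cG$ is stable.

\medskip\noindent{\bf Step 1. {\it Approximating metrics.}}
The bundle $\wG$ is $\om_t$-stable for all small $t>0$. Otherwise, (F.4) would give $t_j\to0$ and projections $\Pi_j\in\cD_{t_j}$ with $1\le\Tr\Pi_j\le r-1$. A limit provided by Lemma~\ref{compactness}(i) would then contradict Lemma~\ref{compactness}(ii).

By (F.1), $\wG$ has an HE metric $h_t=h_0(H_t\,\cdot,\cdot)$ with respect to $\om_t$. The HE equation reads
\begin{equation}\label{HE}
R_t=-\ii\,\dbar(H_t^{-1}D'H_t)\wedge\om_t^{n-1}.
\end{equation}
We claim that
\begin{equation}\label{resolvent}
Q:=(1+aH_t)^{-1}\in\cD_t\quad\text{for every }a>0.
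\end{equation}
Indeed, differentiating $aH_t=Q^{-1}-1$ gives $H_t^{-1}D'H_t=-(1-Q)^{-1}(D'Q)Q^{-1}$. Put $B:=(1-Q)^{-1/2}(D'Q)Q^{-1/2}$. By \eqref{HE} and Stokes' formula on $\wX$,
\[\int\Tr(QR_t)=\int\ii\Tr\big((1-Q)^{-1}(D'Q)Q^{-1}\wedge\dbar Q\big)\wedge\om_t^{n-1}=\|B\|_t^2.\]

\medskip\noindent{\bf Step 2. {\it The $C^0$ estimate.}}
The functions $\Tr H_t$ and $\Tr H_t^{-1}$ are the squared norms of the identity maps between $(\wG,h_0)$ and $(\wG,h_t)$. A holomorphic section $\tau$ of a hermitian bundle satisfies $dd^c\log|\tau|^2\ge-\langle\Theta\tau,\tau\rangle/|\tau|^2$. With \eqref{Rt}, this gives
\[dd^c\log\Tr H_t^{\pm1}\wedge\om_t^{n-1}\ge\pm\frac{\Tr(H_t^{\pm1}R_t)}{\Tr H_t^{\pm1}}\ge-C_0\,\eta\wedge\om_t^{n-1}.\]
By Lemma~\ref{mean value}, for small $t$ the functions $f_t^\pm:=e^{A\phi}\Tr H_t^{\pm1}$ satisfy
\begin{equation}\label{fpm}
\max f_t^\pm\le C\int f_t^\pm\,\eta^n.
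\end{equation}
Rescale $h_t$ so that $\max f_t^+=1$. Then $H_t\le e^{-A\phi}$.

By \eqref{resolvent} and Lemma~\ref{compactness}(i), $(1+H_{t_j})^{-1}$ converges almost everywhere for some sequence $t_j\to0$. In view of the upper bound, $H_{t_j}$ converges almost everywhere to some $H\ge0$. By \eqref{fpm} and dominated convergence, $H$ is non-zero on a set of positive measure.

Lemma~\ref{compactness}(i) shows that $(1+aH)^{-1}\in\cD_0$ for every $a>0$. Letting $a\to\infty$ and using it once more, we see that the orthogonal projection onto $\ker H$ lies in $\cD_0$. This projection is not $1$, so it is $0$ by Lemma~\ref{compactness}(ii). Thus $H$ is invertible almost everywhere, and $f_{t_j}^-$ has a finite limit almost everywhere.

It follows that $\max f^-_{t_j}$ is bounded. Otherwise a subsequence of $f^-_{t_j}/\max f^-_{t_j}$ would tend to $0$ almost everywhere, hence in $L^1$, contrary to \eqref{fpm}. We have proved that
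\begin{equation}\label{C0}
C^{-1}e^{A\phi}h_0\le h_{t_j}\le e^{-A\phi}h_0.
\end{equation}

\medskip\noindent{\bf Step 3. {\it Passing to the limit.}}
By \eqref{C0} and (F.3), a subsequence of $(h_{t_j})$ converges locally smoothly on $X_0$ to a moderate HE metric $h$. This proves (i).

By (F.5) applied to $P=\Theta(h_t)-\lambda_t\om_t\,\mathrm{Id}$, the form
\[\tfrac r2\lambda_t^2\,\om_t^n-\ch_2(\wG,h_t)\wedge\om_t^{n-2}\]
is non-negative. Its integral is $\frac r2\lambda_t^2[\om_t]^n-\ch_2(\wG)\cdot[\om_t]^{n-2}$, which is continuous at $t=0$. Fatou's lemma shows that $\ch_2(\cG,h)\wedge\om^{n-2}$ is integrable and satisfies \eqref{energy}. By Lemma~\ref{bochner}(ii), the same is true for every moderate HE metric on $\cG$.

\medskip\noindent{\bf Step 4. {\it The general case of {\rm(ii)}.}}
By Lemma~\ref{bochner}(i), $(\cG,h)$ is an orthogonal sum of stable sheaves with moderate HE metrics. The bundle $\wG$ splits accordingly, so $\pi$ is a resolution for each summand. Both sides of \eqref{energy} are additive, and Step~3 applies to each summand. \qed

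\section{The Bogomolov--Gieseker inequality}

\subsection{Geometric setup}\label{setup}
From now on, $(X,\om_X)$ and $\cF$ are as in Theorem~\ref{thmA}, and $r$ is the rank of $\cF$. By \cite[Lemma~5.8]{GK20} and the definition of a $\Q$-sheaf, there is a finite set $\Sigma\subset X$ with the following property. The complement $X\setminus\Sigma$ is covered by quasi-\'etale Galois charts $p:\widetilde V\to V=\widetilde V/G$, with $\widetilde V$ smooth, $G$ finite and $(p^*\cF)^{**}$ locally free. We add to $\Sigma$ the isolated points and the singular points of the reduced space $\Xs$, and we set
\[Z:=\Xs\cup\Sigma,\qquad X_0:=X\setminus Z.\]
The charts are \'etale over $X_0$ by purity of the branch locus, so $\cF|_{X_0}$ is locally free.

Choose a smooth function $\psi$ on $X$ such that $-\psi$ is a local potential of $\om$ near $\Sigma$. Then $\alpha_0:=\om+dd^c\psi$ vanishes near $\Sigma$. The orbifold Chern number is defined by
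\begin{equation}\label{def}
\Delta(\cF)\cdot[\om_X]:=\int_{X_0}\Delta(\cF,g)\wedge\alpha_0,
\end{equation}
where $g$ is any orbifold hermitian metric on $\cF|_{X\setminus\Sigma}$. It does not depend on these choices, see \cite[\S5]{GK20}; this is the definition used in \cite{GP24}.

For each irreducible curve $C_j\subset Z$, we fix \emph{one} chart $p_j:\widetilde V_j\to V_j=\widetilde V_j/G_j$ centered at a point of $C_j\setminus\Sigma$. Taking these charts small enough, we arrange the following.
\begin{enumerate}
\item[(a)] The closures of the $V_j$ are disjoint from each other and from $\Sigma$.
\item[(b)] There is an equivariant isomorphism $(p_j^*\cF)^{**}\simeq\cO_{\widetilde V_j}\otimes\rho_j$, where $\rho_j$ is a unitary representation of $G_j$. It is obtained by averaging a trivialization near the fixed point.
\item[(c)] The orbifold metric $g$ is the constant metric of $\rho_j$ in this trivialization. It is obtained by a partition of unity, starting from slightly larger charts.
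\item[(d)] For each of the finitely many irreducible unitary representations $\sigma$ of $G_j$, the reflexive sheaf $\cM_{j,\sigma}:=(p_{j*}\cO_{\widetilde V_j}\otimes\sigma)^{G_j}$ is generated by finitely many sections on $V_j$.
\end{enumerate}
Finally, we fix a small open coordinate disc $\mathbb D_j\Subset C_j\cap V_j$.

\subsection{Localizing the K\"ahler class}
The definition \eqref{def} moves the K\"ahler class off $\Sigma$. One can go further and move it off all of $Z$ except the discs.

\begin{lem}\label{localize}
There is a smooth real $1$-form $\beta$ on $X$, vanishing near $\Sigma$, such that $\alpha:=\alpha_0-d\beta$ vanishes in a neighborhood of $\Gamma:=Z\setminus\bigcup\mathbb D_j$.
\end{lem}

\begin{proof}
Apart from isolated points, the compact set $\Gamma$ is obtained from compact connected surfaces with non-empty boundary by identifying finitely many points. Hence $H^2(\Gamma,\R)=0$.

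Let $\mathcal B\simeq\mathcal C_X^\infty/\R$ be the sheaf of locally exact smooth real $1$-forms. Since $\mathcal C^\infty_X$ is fine, $H^1(W,\mathcal B)\simeq H^2(W,\R)$ for every open set $W$. By continuity of sheaf cohomology,
\begin{equation}\label{limit}
\varinjlim_{W\supset\Gamma}H^1(W,\mathcal B)=H^2(\Gamma,\R)=0.
\end{equation}
Write $\alpha_0=dd^c\varphi_a$ on an open cover of $X$, using the potential $0$ near $\Sigma$. The differences $\varphi_a-\varphi_b$ are locally real parts of holomorphic functions, so the forms $d^c(\varphi_a-\varphi_b)$ define a cocycle with values in $\mathcal B$. By \eqref{limit}, it is a coboundary on some neighborhood $W$ of $\Gamma$. In other words, there is a $1$-form $\beta_0$ on $W$ which is locally of the form $d^c\varphi_a+dv$, with $v$ smooth.

We have $d\beta_0=\alpha_0$, and $\beta_0$ is exact near $\Sigma$. After subtracting the differential of a smooth function, we may assume that $\beta_0$ vanishes near $\Sigma$. Take $\beta:=\chi\beta_0$, where $\chi$ has compact support in $W$ and equals $1$ near $\Gamma$.
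\end{proof}

By Stokes' formula on the orbifold $X\setminus\Sigma$, we may replace $\alpha_0$ with $\alpha$ in \eqref{def}. On any resolution, $\pi^*\alpha$ is a smooth closed form in the de Rham class of $\om$.

\subsection{Chern numbers of tensor powers}
For $k\ge1$, let $\cG_k:=((\cF\otimes\cF^*)^{\otimes k})^{**}$, and choose a resolution $\pi_k$ for $\cG_k$. Any metric $h$ on $\cF|_{X_0}$ induces a metric $h^{(k)}$ on $\cG_k|_{X_0}$. Chern character forms are multiplicative, and that of $\cF\otimes\cF^*$ is $r^2-\Delta(\cF,h)$ up to terms of higher degree. Hence we have the pointwise identity
\begin{equation}\label{tensor}
\ch_2(\cG_k,h^{(k)})=-k\,r^{2k-2}\,\Delta(\cF,h).
\end{equation}

\begin{prop}\label{comparison}
There is a constant $C$ such that, for all $k\ge1$,
\[\big|\ch_2(\wG_k)\cdot[\om]+k\,r^{2k-2}\,\Delta(\cF)\cdot[\om_X]\big|\le C\,r^{2k}.\]
\end{prop}

\begin{proof}
We begin with some choices that do not depend on $k$. Over $V_j\cap X_0$, the sheaf $\cM_{j,\sigma}$ has a flat metric $a_{j,\sigma}$, coming from the inner product of $\sigma$. By (d), it also has a quotient metric $q_{j,\sigma}$, coming from a surjection $\cO_{V_j}^N\to\cM_{j,\sigma}$. Let $\theta_j:V_j\to[0,1]$ be smooth, compactly supported, and equal to $1$ on an open neighborhood $W_j$ of $\overline{\mathbb D}_j$. Put
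\[b_{j,\sigma}:=(1-\theta_j)\,a_{j,\sigma}+\theta_j\,q_{j,\sigma}.\]

Now let $m_{j,\sigma}(k)$ be the multiplicity of $\sigma$ in $(\rho_j\otimes\rho_j^*)^{\otimes k}$, so that $m_{j,\sigma}(k)\le r^{2k}$. By (b) and (c), there is a holomorphic isometry
\begin{equation}\label{split}
(\cG_k,g^{(k)})\simeq\bigoplus_\sigma(\cM_{j,\sigma},a_{j,\sigma})^{\oplus m_{j,\sigma}(k)}
\end{equation}
over $V_j\cap X_0$. By reflexivity, it extends to an isomorphism of sheaves over $V_j$. Define a smooth metric $g'_k$ on $\cG_k|_{X_0}$ by replacing each $a_{j,\sigma}$ with $b_{j,\sigma}$ in \eqref{split}, and by keeping $g^{(k)}$ outside the $V_j$.

Over $W_j$, the metric $g'_k$ is the quotient metric for a surjection from a trivial bundle onto $\cG_k$. This surjection pulls back to a surjection of vector bundles onto $\wG_k$. So $g'_k$ extends to a smooth metric on $\wG_k$ over $\pi_k^{-1}(X_0\cup\bigcup W_j)$. By Lemma~\ref{localize}, this open set contains the support of $\pi_k^*\alpha$. Near that support, $g'_k$ therefore agrees with a global smooth metric on $\wG_k$, and
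\[\ch_2(\wG_k)\cdot[\om]=\int_{X_0}\ch_2(\cG_k,g'_k)\wedge\alpha.\]
Since $g^{(k)}$ is flat on the $V_j$, this can be rewritten as
\begin{equation}\label{local terms}
\ch_2(\wG_k)\cdot[\om]=\int_{X_0}\ch_2(\cG_k,g^{(k)})\wedge\alpha+\sum_{j,\sigma}m_{j,\sigma}(k)\,e_{j,\sigma},
\end{equation}
where the sum is over the pairs with $m_{j,\sigma}(k)>0$, and
\[e_{j,\sigma}:=\int_{V_j\cap X_0}\ch_2(\cM_{j,\sigma},b_{j,\sigma})\wedge\alpha.\]
Each of these integrals converges. Indeed, $\pi_k^*\cM_{j,\sigma}/\mathrm{torsion}$ is a direct summand of $\wG_k$ over $\pi_k^{-1}(V_j)$, hence locally free, and the integrand extends to a smooth form with compact support in $\pi_k^{-1}(V_j)$.

There are finitely many numbers $e_{j,\sigma}$, and their definition does not involve $k$. So the sum in \eqref{local terms} is $O(r^{2k})$. By \eqref{tensor} and \eqref{def}, the integral in \eqref{local terms} equals $-kr^{2k-2}\Delta(\cF)\cdot[\om_X]$.
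\end{proof}

\subsection{Proof of Theorem~\ref{thmA}: the inequality}
By Theorem~\ref{thmB}(i), $\cF|_{X_0}$ has a moderate HE metric $h$. The metric $h^{(k)}$ on $\cG_k$ is again moderate and HE. Using \eqref{tensor}, Theorem~\ref{thmB}(ii) and Proposition~\ref{comparison}, we get
\[k\,r^{2k-2}\int_{X_0}\Delta(\cF,h)\wedge\om\ \le\ -\ch_2(\wG_k)\cdot[\om]\ \le\ k\,r^{2k-2}\,\Delta(\cF)\cdot[\om_X]+C\,r^{2k}.\]
Let $\Theta^\circ$ be the trace-free part of $\Theta(h)$. Then $\Delta(\cF,h)=-r\Tr((\Theta^\circ)^2)$ and $\Theta^\circ\wedge\om^2=0$. We divide by $kr^{2k-2}$, let $k\to\infty$ and apply (F.5):
\begin{equation}\label{final}
0\le c\,r\int_{X_0}|\Theta^\circ|^2\,\om^3=\int_{X_0}\Delta(\cF,h)\wedge\om\le\Delta(\cF)\cdot[\om_X].
\end{equation}

\subsection{Proof of Theorem~\ref{thmA}: the equality case}
Suppose that $\Delta(\cF)\cdot[\om_X]=0$. By \eqref{final} we have $\Theta^\circ=0$, so $(\cF,h)$ is projectively flat on $X_0$. It remains to treat the finitely many points $x\in\Xr\setminus X_0$. We do so by a variant of the closing argument of \cite{GP24}.

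Let $U$ be a coordinate ball around $x$ with $U\setminus\{x\}\subset X_0$. The Chern connection of $\mathcal End(\cF)$ is flat on the simply connected set $U\setminus\{x\}$, and it is compatible with composition. Hence the elementary matrices in a unitary basis of one fiber extend to parallel endomorphisms $\epsilon_{ab}$, with $\epsilon_{ab}\epsilon_{cd}=\delta_{bc}\epsilon_{ad}$ and $\sum\epsilon_{aa}=1$. They are holomorphic, so they extend across $x$ by reflexivity. They yield an isomorphism
\[\cF|_U\simeq L^{\oplus r},\qquad L:=\epsilon_{11}(\cF|_U).\]
The sheaf $L$ is reflexive of rank one on a manifold, so it is a line bundle. Thus $\cF$ is locally free at $x$. Since the $\epsilon_{ab}$ are parallel, the flat structure over $U\setminus\{x\}$ is the product structure of $\mathbb P(L^{\oplus r})=U\times\mathbb P^{r-1}$, which extends across $x$. Therefore $\cF|_{\Xr}$ is a projectively flat vector bundle, with monodromy in $\mathrm{PU}(r)$. \qed

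\end{document}
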